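\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}

\title[Shuffling columns]{Shuffling columns: a short proof of the no-$(k+1)$-in-line theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grebennikov and Kwan proved that for $n\ge k\ge 10^{37}$ the $n\times n$ grid contains $kn$ points with at most $k$ on any line. We give a two-page proof from first principles, valid for all $n\ge k\ge 5000$. It starts from an explicit set with $k$ points in each row and column, and permutes the columns at random, once.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_k(n)$ be the largest size of a subset of $[n]^2=\{1,\dots,n\}^2$ with at most $k$ points on every line. Counting by rows gives $f_k(n)\le kn$. The case $k=2$ is Dudeney's no-three-in-line problem.

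\subsection*{Previous results}
Kov\'acs, Nagy and Szab\'o \cite{KNS} proved that $f_k(n)=kn$ when $n$ is large and $C\sqrt{n\log n}\le k\le n$. The revised version of their paper reaches $k\ge C\log n$.

Grebennikov and Kwan \cite{GK} proved that $f_k(n)=kn$ whenever $n\ge k\ge10^{37}$. Building on work of Jain and Pham, they subsample the grid repeatedly. Each round uses Chernoff bounds and the Lov\'asz Local Lemma to control three kinds of lines, while preserving quasirandomness and spreadness. They then extract a regular subset by checking the Ore--Ryser criterion, glue sixteen such sets together, and remove divisibility conditions using lemmas from \cite{KNS}.

Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham \cite{six} later proved that $f_k(n)=kn$ for all $k\ge3$ and $n\ge\max(k,n_0)$, where $n_0$ is an unspecified absolute constant. They treat fixed $k$ using the Ehard--Glock--Joos theorem on pseudorandom hypergraph matchings and a randomised switching procedure. For $k\ge10^{37}$ they quote \cite{GK}.

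\subsection*{What is new}
We give a short, self-contained proof of the full theorem of \cite{GK}, with a smaller constant. Call a subset of $[n]^2$ \emph{$k$-regular} if it has exactly $k$ points in every row and every column.

\begin{theorem}\label{main}
For all integers $n\ge k\ge5000$ there is a $k$-regular subset of $[n]^2$ with at most $k$ points on every line. In particular, $f_k(n)=kn$.
\end{theorem}

Permuting the columns of a $k$-regular set keeps it $k$-regular. So our random set needs no regularisation or repair, and no divisibility conditions arise. A short induction (Lemma~\ref{local}) reduces the existence of a suitable permutation to one expectation bound, which covers all slopes at once. The proof uses no iterated sampling, no concentration inequality and no quoted result. It does not recover the results of \cite{six} for $k<5000$.

\subsection*{Sources of ideas}
The construction for $k\ge2n/3$, and the $2:3$ weighting that relieves the long diagonals, come from \cite{KNS}. Lemma~\ref{local} is a local lemma for random permutations, and its first step is the switching argument of Erd\H os and Spencer \cite{ES} and Lu and Sz\'ekely \cite{LS}. Detecting an overloaded constraint through its many small subsets is the idea of Schmidt, Siegel and Srinivasan \cite{SSS}, also used in the revised version of \cite{KNS}. Harris and Srinivasan \cite{HS1,HS2} combined this idea with the local lemma, including for permutations, by analysing a partial resampling algorithm. We prove the form we need directly, by a vertex-by-vertex induction in the style of Rosenfeld \cite{R} and Wanless and Wood \cite{WW}.

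\section{A lemma on perfect matchings}

Let $H$ be a vertex-disjoint union of complete bipartite graphs, each with two sides of equal size. Let $M$ be a uniformly random perfect matching of $H$. Suppose that some matchings of $H$ are called \emph{good}, that the empty matching is good, and that every subset of a good matching is good. Suppose also that some matchings with exactly $r\ge1$ edges are called \emph{witnesses}. A witness may itself be good.

\begin{lemma}\label{local}
Assume that the following hold for some $D>0$.
\begin{enumerate}
\item[(i)] Whenever adding an edge $e$ to a good matching gives a matching that is not good, the new matching contains at least $D$ witnesses that contain $e$.
\item[(ii)] For each vertex $v$, the expected number of witnesses $W\subseteq M$ covering $v$ is at most $D/(6r)$.
\end{enumerate}
Then $H$ has a good perfect matching.
\end{lemma}

\begin{proof}
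For $U\subseteq V(H)$, let $M[U]$ be the set of edges of $M$ with both ends in $U$, and put $g(U)=\PP(M[U]\text{ is good})$. We first show that if a matching $W$ has no vertex in $U$, then
\begin{equation}\label{switch}
\PP(M[U]\text{ is good}\mid W\subseteq M)\le g(U).
\end{equation}
Force the edges of $W$ into $M$ one at a time. To force $ab$, do nothing if it is present, and otherwise replace the current edges $ab'$ and $a'b$ by $ab$ and $a'b'$. This maps the perfect matchings containing the previously forced edges onto those that also contain $ab$. Every image has the same number of preimages, one for each possible former partner of $a$. Hence the final matching $M'$ is uniform among the perfect matchings containing $W$. Every removed edge meets $V(W)$, so $M[U]\subseteq M'[U]$. Thus $M[U]$ is good whenever $M'[U]$ is, which proves \eqref{switch}.

We now prove, by induction on $|U|$, that
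\begin{equation}\label{step}
g(U)\ge\Bigl(1-\frac1{2r}\Bigr)\,g(U-v)\qquad\text{for every }v\in U.
\end{equation}
Since $g(\emptyset)=1$, this gives $g(V(H))>0$, as required.

The event that $M[U-v]$ is good but $M[U]$ is not has probability $g(U-v)-g(U)$. On this event, (i) gives at least $D$ witnesses $W\subseteq M$ with $v\in V(W)\subseteq U$. For each of them $M[U\setminus V(W)]$ is good, being a subset of $M[U-v]$. Summing over all witnesses with $v\in V(W)\subseteq U$ and using \eqref{switch}, we get
\[
D\bigl(g(U-v)-g(U)\bigr)\le\sum_W\PP(W\subseteq M)\;g\bigl(U\setminus V(W)\bigr).
\]
The set $U\setminus V(W)$ is obtained from $U-v$ by deleting $2r-1$ vertices. So, by induction,
\[
g\bigl(U\setminus V(W)\bigr)\le\Bigl(1+\frac1{2r-1}\Bigr)^{2r-1}g(U-v)\le3\,g(U-v).
\]
Now (ii) gives $g(U-v)-g(U)\le g(U-v)/(2r)$, which is \eqref{step}.
\end{proof}

\section{Proof of Theorem \ref{main}}

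We call the elements of $[n]^2$ \emph{cells}; the cell $(x,y)$ lies in column $x$ and row $y$. A line is \emph{slanted} if it is neither horizontal nor vertical. For an integer $s$ with $|s|<n$, the \emph{diagonals of offset $s$} are the lines $y=x+s$ and $x+y=n+1+s$. Each contains $n-|s|$ cells.

\subsection*{The case $k\ge 2n/3$}
Let $q=n-k\le n/3$. The squares $[q]^2$ and $(q,n-2q)+[q]^2$ use disjoint rows and disjoint columns. Extend their union to a $q$-regular set $R$ by placing $q$ cyclic shifts of a permutation in the remaining $n-2q\ge q$ rows and columns. A diagonal of offset $s$ with $|s|<q$ meets one of the two squares in $q-|s|$ cells. So every diagonal has at most $n-q=k$ cells outside $R$. Every other slanted line has at most $\lceil n/2\rceil\le k$ cells in all. Hence $[n]^2\setminus R$ is the required set.

\medskip
From now on assume $5000\le k\le2n/3$, and put $t=\lfloor k/25\rfloor\ge200$.

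\subsection*{Step 1: weights}
Let $a$ be an integer nearest to $n/4$. Split $[n]$ into the \emph{inner} class $I=\{a+1,\dots,n-a\}$ and the \emph{outer} class $[n]\setminus I$. Both sizes are within $1$ of $n/2$. Define
\[
w(x,y)=\begin{cases}2&\text{if $x$ and $y$ are in the same class,}\\ 3&\text{otherwise,}\end{cases}
\]
and write $w(X)$ for the total weight of the cells in a set $X$. We claim that for every cell $z$,
\begin{equation}\label{lines}
\sum_{\text{slanted }L\ni z}w(L-z)^t\le3\,(2n)^t .
\end{equation}

Since $I$ is an interval, the diagonal $y=x+s$ has at most $2|s|$ cells of weight $3$. Its weight is therefore at most $2(n-|s|)+2|s|=2n$. The reflection $y\mapsto n+1-y$ preserves $I$, so the same bound holds for slope $-1$.

Any other slanted line through $z$ and a second cell has a primitive integer direction $(\alpha,\beta)$ with $h=\max(|\alpha|,|\beta|)\ge2$. For each $h$ there are at most $4h$ such lines. Each has at most $n/h$ cells besides $z$, so $w(L-z)\le3n/h$. The sum in \eqref{lines}, divided by $(2n)^t$, is therefore at most
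\[
2+\sum_{h\ge2}4h\Bigl(\frac3{2h}\Bigr)^t\le2+\frac{27}2\Bigl(\frac34\Bigr)^{t-3}\sum_{h\ge2}\frac1{h^2}\le3 .
\]

\subsection*{Step 2: a starting set}
We construct a $k$-regular set $S_0$ such that, for every cell $(x,y)$,
\begin{equation}\label{start}
\text{row $y$ of $S_0$ has at most $\tfrac k5\,w(x,y)+2$ points in columns of the same class as $x$.}
\end{equation}
Put $c_y=2k/5$ for inner $y$ and $c_y=3k/5$ for outer $y$. Then
\[
\Bigl|\sum_yc_y-k|I|\Bigr|=\frac{3k}5\,\bigl|n-2|I|\bigr|\le\frac{6k}5<n .
\]
Integers $d_y\in[c_y-2,\,c_y+2]$ can be chosen to have any integer sum within $n$ of $\sum_yc_y$. Choose them with $\sum_yd_y=k|I|$.

Now deal out points like cards. For $y=1,\dots,n$ in turn, row $y$ puts one point in each of the next $d_y$ inner columns, going round the inner columns cyclically. In the same way it puts one point in each of the next $k-d_y$ outer columns. No cell is used twice, because $d_y$ and $k-d_y$ lie between $0$ and $3k/5+2\le n/2-1$. The inner columns share $k|I|$ points equally, and the outer columns share $k(n-|I|)$ points equally. So the resulting set $S_0$ is $k$-regular, and \eqref{start} holds by the choice of $d_y$.

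\subsection*{Step 3: shuffling}
Let $P_j=\{y:(j,y)\in S_0\}$ be the \emph{pattern} of column $j$. Let $H$ be the bipartite graph whose vertices are the $n$ columns and the $n$ labelled patterns, with column $x$ joined to $P_j$ when $x$ and $j$ are in the same class. A matching $F$ of $H$ defines the point set
\[
S(F)=\bigcup_{xP_j\in F}\{x\}\times P_j .
\]
If $F$ is perfect, then $S(F)$ is $S_0$ with its columns permuted, so it is $k$-regular. Call $F$ \emph{good} if $S(F)$ has at most $k$ points on every slanted line. It suffices to find a good perfect matching.

Call $W$ a \emph{witness} if it is a matching with $t+1$ edges and $S(W)$ has $t+1$ points on some slanted line. We apply Lemma~\ref{local} with $r=t+1$ and $D=\binom kt$.

\smallskip\noindent\emph{Condition} (i).
Each edge contributes at most one point to any slanted line. So if adding $e$ spoils a good matching, then $e$ and $k$ other edges all contribute to one slanted line. Any $t$ of these $k$ edges form a witness together with $e$.

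\smallskip\noindent\emph{Condition} (ii).
Fix a vertex $v$, and condition on the edge $e$ of $M$ that covers $v$. Consider the triples $(z,L,T)$ in which $z$ is one of the $k$ points of $S(\{e\})$, $L$ is a slanted line through $z$, and $T$ is a set of $t$ cells of $L-z$. Every witness $W\subseteq M$ covering $v$ consists of the edges of $M$ at the columns of $T\cup\{z\}$, for some such triple with $T\subseteq S(M)$.

Fix a triple. The cells of $T\cup\{z\}$ lie in distinct columns. Reveal the patterns that $M$ assigns to the columns of $T$, one at a time. When we reach the cell $(x,y)\in T$, the pattern of column $x$ is uniform among the unused patterns of its class. There are at least $n/2-1-t\ge0.47n$ of these, since $t\le2n/75$ and $n\ge7500$. By \eqref{start}, at most $\frac k5w(x,y)+2\le0.201\,k\,w(x,y)$ of them contain $y$. As $0.201/0.47<0.43$,
\[
\PP\bigl(T\subseteq S(M)\mid e\in M\bigr)\le\prod_{u\in T}\frac{0.43\,k\,w(u)}n .
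\]
The sum of $\prod_{u\in T}w(u)$ over all $t$-sets $T$ of cells of $L-z$ is at most $w(L-z)^t/t!$. So by \eqref{lines}, the expected number of witnesses in $M$ covering $v$ is at most
\[
\sum_z\sum_{L\ni z}\frac1{t!}\Bigl(\frac{0.43\,k\,w(L-z)}n\Bigr)^t\le3k\,\frac{(0.86k)^t}{t!}\le3k\cdot0.9^t\,D ,
\]
where the last step uses $D\ge(k-t)^t/t!\ge(0.96k)^t/t!$.

It remains to check that $3k\cdot0.9^t\le1/(6(t+1))$. Since $k<25(t+1)$, it is enough that $450(t+1)^2\,0.9^t\le1$. This holds at $t=200$ because $0.9^{200}<10^{-9}$, and the left side is decreasing for $t\ge200$.

Thus (ii) holds, and Lemma~\ref{local} gives a good perfect matching. This proves Theorem~\ref{main}. \qed

\end{document}
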